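\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title[Dispersive shocks: an elementary construction]{An elementary construction of dispersive shocks in Quantum Hydrodynamics with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lattanzio, Marcati and Zhelyazov on the existence of large, possibly oscillatory, shock profiles for 1-D Quantum Hydrodynamics with linear viscosity. The profile is obtained from one energy identity and the intermediate value theorem, for all positive viscosity and dispersion coefficients. No invariant manifold, homoclinic loop or theorem on limit sets is needed. We also recover the stability of the essential spectrum, and we improve the explicit bound on unstable eigenvalues, replacing the perturbation analysis of the Evans function by Plancherel's identity.
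\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with traveling waves for the viscous Quantum Hydrodynamics system
\begin{equation}\label{eq_sys}
\left\{
\begin{array}{l}
\rho_t+m_x=0,\\[2pt]
m_t+\Big(\dfrac{m^2}{\rho}+\rho^\gamma\Big)_x=\epsilon\mu m_{xx}+\epsilon^2k^2\rho\Big(\dfrac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x .
\end{array}
\right.
\end{equation}
The unknowns are the density $\rho>0$ and the momentum $m$, and the constants satisfy $\gamma\geq1$ and $\epsilon,\mu,k>0$. On the right hand side, a linear viscosity competes with the dispersion generated by the Bohm potential.

Profiles for large shocks were first constructed by Lattanzio, Marcati and Zhelyazov \cite[Lemma 2]{LMZ} (see also \cite[Theorem 1]{LMZnum}), together with a criterion for their non-monotonicity. Their proof confines the unstable manifold of a saddle inside a homoclinic loop of a truncated system and then excludes cycles; it requires $\mu/k$ to be large enough. Zhelyazov \cite[Section 5]{Z} removed this restriction by means of a better Lyapunov function, the associated homoclinic loop and LaSalle's invariance principle. His proof is the simplest earlier one known to us. For related models we refer to \cite{BS,Hum,LZ,FLP}, and for the spectral stability of weak shocks of \eqref{eq_sys} to \cite{FPZ}.

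Our main purpose is to prove the existence theorem, in the unrestricted form of \cite{Z}, using only calculus and the well-posedness of the Cauchy problem for ODEs. The logarithm of the density moves like a particle with friction in a potential. We release this particle from rest at time $-n$, choose its starting point so that at time $0$ it is halfway between the two equilibria, and let $n\to\infty$. The limit is a bounded motion which loses energy, so it goes from the higher equilibrium to the lower one. In this way one argument gives both end states. There is no loop to construct, no saddle or unstable direction to examine, and no appeal to the theorems of Poincar\'e--Bendixson or LaSalle.

The ingredients have precedents. Our energy is the one of \cite{Z}, written in the variable $\ln\rho$. Normalizing truncated solutions at the origin and passing to the limit is a classical device for traveling waves \cite{BNS}; see \cite{MT} for a recent use in a model with capillarity. Our use of the intermediate value theorem is an elementary form of the connectedness of attractors \cite{Hale,Ding}.

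We then turn to the spectral results of \cite{LMZ}. The principal one is an explicit bound for the modulus of unstable eigenvalues, obtained there from exponential dichotomies and perturbation theory for projections. In the spirit of the direct estimates of \cite{BHRZ,Hum}, we deduce a better bound from one inequality for a Fourier symbol. As in \cite{LMZ}, eigenvalues of smaller modulus are not excluded.

Section \ref{sec_profile} derives the equation for the profile, Section \ref{sec_existence} proves the existence theorem and decides when the profile is monotone, and Section \ref{sec_lin} treats the linearized operator.

\section{Profile equation}\label{sec_profile}
Let $(P^\pm,J^\pm)$ be end states with $P^\pm>0$ and $P^+\neq P^-$, satisfying the Rankine--Hugoniot conditions with speed $s$. This means that the constants
\[
A=sP^\pm-J^\pm,\qquad B=-sJ^\pm+\frac{(J^\pm)^2}{P^\pm}+(P^\pm)^\gamma
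\]
do not depend on the sign. We look for solutions $\rho=P(y)$, $m=J(y)$, where $y=(x-st)/\epsilon$. Since $\rho\big((\sqrt\rho)_{xx}/\sqrt\rho\big)_x=\frac12(\rho(\ln\rho)_{xx})_x$, one integration turns \eqref{eq_sys} into $J=sP-A$ and
\begin{equation}\label{eq_P}
\frac{k^2}{2}P(\ln P)''+s\mu P'=f(P),\qquad f(P)=P^\gamma-(As+B)+\frac{A^2}{P}.
\end{equation}
A \emph{profile} is a positive solution of \eqref{eq_P} on $\R$ such that $[P,P']\to[P^\pm,0]$ as $y\to\pm\infty$.

We have $f(P^\pm)=0$. In particular $A\ne0$, for otherwise $f$ would be strictly increasing. Hence $f$ is strictly convex, negative between $P^+$ and $P^-$, positive outside this interval, and $f(P)\to+\infty$ as $P\downarrow0$.

Replacing $y$ by $-y$ changes the sign of the term $s\mu P'$ and exchanges the end states. This reduces the case $s<0$, $P^-<P^+$ to the case $s>0$, $P^+<P^-$. In the latter we set
\[
w=\ln\frac{P}{P^+},\qquad a=\ln\frac{P^-}{P^+}>0,\qquad c=\frac{2s\mu}{k^2}>0 .
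\]
After division by $k^2P/2$, equation \eqref{eq_P} reads
\begin{equation}\label{eq_w}
w''+cw'+V'(w)=0,\qquad V(w)=-\frac{2}{k^2}\int_0^w\frac{f(P^+e^\tau)}{P^+e^\tau}\,d\tau ,
\end{equation}
and the properties of $f$ give
\begin{equation}\label{eq_V}
\begin{gathered}
V'<0\ \text{ on }(-\infty,0),\qquad V'>0\ \text{ on }(0,a),\\
V'(0)=V'(a)=0,\qquad V(-\infty)=+\infty .
\end{gathered}
\end{equation}
Along any solution of \eqref{eq_w}, the energy $E=\frac12(w')^2+V(w)$ satisfies
\begin{equation}\label{eq_E}
E'=-c\,(w')^2 .
\end{equation}

\section{Existence of shock profiles}\label{sec_existence}

\subsection{Global existence of profiles}
The following statement is \cite[Lemma 2]{LMZ} without its hypotheses $F_1\le0$ and $\tilde F_1\le 0$, which express the lower bound on $\mu/k$. It also contains the local existence result \cite[Lemma 1]{LMZ}.

\begin{theorem}\label{thm}
Let $\mu,k>0$, and suppose that either $s>0$ and $P^+<P^-$, or $s<0$ and $P^-<P^+$. Then there exists a profile connecting $[P^-,0]$ to $[P^+,0]$. If moreover
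\begin{equation}\label{eq_osc}
\frac{|s|\mu}{k}<\sqrt{-2f'(P_*)},\qquad P_*=\min\{P^+,P^-\},
\end{equation}
then every such profile crosses the level $P_*$ infinitely often, and so is non-monotone.
\end{theorem}

\begin{proof}
We may assume $s>0$ and $P^+<P^-$. By \eqref{eq_V}, the set
\[
K=\big\{[w,w']\in\R^2:\ w\le a,\ E\le V(a)\big\}
\]
is compact. Since $E$ does not increase, a solution of \eqref{eq_w} could leave $K$ only through a point with $w=a$. The only such point of $K$ is the equilibrium $[a,0]$. Thus solutions starting in $K$ exist and remain in $K$ for all later times.

\emph{A bounded solution.} For $n\in\mathbb N$ and $b\in[0,a]$, consider the solution with data $[b,0]\in K$ at $y=-n$. Its value at $y=0$ is continuous in $b$, equals $0$ for $b=0$, and equals $a$ for $b=a$. Hence one of these solutions, say $w_n$, has $w_n(0)=a/2$. Along a subsequence, $w_n'(0)$ converges to some $v$. Let $w$ be the maximal solution with data $[a/2,v]$ at $y=0$. By continuous dependence, $[w,w']=\lim\,[w_n,w_n']\in K$ wherever $w$ is defined. As $K$ is compact, $w$ is defined on $\R$, and $w,w',w''$ are bounded. It is not constant, because $V'(a/2)\neq0$.

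\emph{Its end states.} The energy is bounded and monotone, so it has finite limits $E^\pm$ at $\pm\infty$, and by \eqref{eq_E}
\[
E^--E^+=c\int_\R(w')^2\,dy>0 .
\]
Being Lipschitz and square integrable, $w'$ tends to $0$ at $\pm\infty$, and therefore $V(w)\to E^\pm$. It follows that $w$ has limits $w^\pm$: otherwise $V$ would be constant between the lower and the upper limit of $w$, contrary to \eqref{eq_V}. Then $w''\to-V'(w^\pm)$, and these limits vanish because $w'$ is bounded. So $w^\pm\in\{0,a\}$, and $V(w^-)=E^->E^+=V(w^+)$ forces $w^-=a$, $w^+=0$. Thus $P=P^+e^w$ is a profile.

\emph{Oscillation.} Let $q(w)=V'(w)/w$, extended continuously by $q(0)=V''(0)=-2f'(P^+)/k^2$. Condition \eqref{eq_osc} says that $q(0)>c^2/4$. For any profile, $z=e^{cy/2}w$ is a nontrivial solution of
\begin{equation}\label{eq_z}
z''+\big(q(w(y))-c^2/4\big)z=0 ,
\end{equation}
and the coefficient of $z$ exceeds some $\omega^2>0$ for large $y$. By Sturm comparison with $\sin\omega y$, the function $z$ has infinitely many zeros. They are simple, so $w$ changes sign at each of them.
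\end{proof}

Write $u=J/P$ for the velocity and $c_s(P)=\sqrt{\gamma P^{\gamma-1}}$ for the sound speed. The Lax condition for an $i$-shock is $\lambda_i^+<s<\lambda_i^-$, where $\lambda_1=u-c_s$ and $\lambda_2=u+c_s$ are evaluated at the end states.

\begin{corollary}\label{cor}
Every Lax 2-shock with $s>0$ and every Lax 1-shock with $s<0$ has a profile. This applies in particular to 2-shocks with $u^+>c_s(P^+)$ and to 1-shocks with $|u^-|<c_s(P^-)$.
\end{corollary}

\begin{proof}
Since $A/P^\pm=s-u^\pm$, we have $f'(P^\pm)=c_s(P^\pm)^2-(s-u^\pm)^2$. For a 2-shock, $s>\lambda_2^+$ gives $f'(P^+)<0$, so $P^+$ is the smaller zero of $f$. For a 1-shock, $s<\lambda_1^-$ gives $f'(P^-)<0$, so $P^-$ is the smaller zero. Now apply Theorem \ref{thm}. In the two particular cases, $s>\lambda_2^+>0$ and $s<\lambda_1^-<0$ respectively.
\end{proof}

\subsection{Monotone profiles}
Equation \eqref{eq_z} also shows that the threshold \eqref{eq_osc} is sharp at every amplitude. The reason is that $V'$ lies below its tangent at $0$ on $(0,a)$, which is the classical condition of Kolmogorov, Petrovskii and Piskunov \cite{KPP}. For weak shocks, monotonicity is proved in \cite{FPZ}.

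\begin{lemma}\label{lem_mon}
If \eqref{eq_osc} fails, the profile constructed in Theorem \ref{thm} is strictly monotone.
\end{lemma}

\begin{proof}
Again let $s>0$ and $P^+<P^-$. By convexity, $f(P)\ge f'(P^+)(P-P^+)$, so for $w>0$
\[
V'(w)\le q(0)(1-e^{-w})\le q(0)\,w\le \frac{c^2}{4}\,w .
\]
The function $z$ is positive near $-\infty$ and $z'(-\infty)=0$. By \eqref{eq_z}, it is convex, hence nondecreasing, as long as it is positive. So it never vanishes, and $w>0$. Also $w<a$, because the orbit lies in $K$ and is not an equilibrium. Then $(e^{cy}w')'=-e^{cy}V'(w)<0$, and integration from $-\infty$ gives $w'<0$.
\end{proof}

\section{Linearization and stability results}\label{sec_lin}
Fix a profile $(P,J)$ and write $w'=P'/P$ as before. Linearizing \eqref{eq_sys} about it in the variables $(t/\epsilon,y)$, we obtain the eigenvalue problem
\begin{equation}\label{eq_eig}
\begin{aligned}
\lambda r&=sr'-j',\\
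\lambda j&=(f_1r)'+(f_2j)'+\mu j''+\frac{k^2}{2}r'''+f_3r+f_4r'+f_5r'',
\end{aligned}
\end{equation}
for $(r,j)\in H^3(\R)\times H^2(\R)$. The coefficients, numbered as in \cite{LMZ}, are
\begin{gather*}
f_1=u^2-c_s(P)^2,\qquad f_2=s-2u,\\
f_3=k^2w'w'',\qquad f_4=k^2\big(\tfrac12(w')^2-w''\big),\qquad f_5=-k^2w' .
\end{gather*}
As $y\to\pm\infty$, the functions $f_1,f_2$ have limits $\alpha^\pm,\beta^\pm$, while $f_1',f_2',f_3,f_4,f_5$ tend to $0$.

Following \cite{LMZ}, we pass to a scalar equation. If $(r,j)$ solves \eqref{eq_eig} with $\lambda\neq0$, put $\varphi=(sr-j)/\lambda$. Then $r=\varphi'$ and $j=s\varphi'-\lambda\varphi$, so $\varphi\in H^4(\R)$ and
\begin{equation}\label{eq_scalar}
T\varphi+\sum_{l=0}^3b_l\varphi^{(l)}=0,\qquad T\varphi=\frac{k^2}{2}\varphi^{(4)}-\mu\lambda\varphi''+\lambda^2\varphi,
\end{equation}
where
\begin{align*}
b_0&=-\lambda f_2', & b_1&=f_1'+sf_2'+f_3-\lambda(s+f_2),\\
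b_2&=f_1+sf_2+f_4, & b_3&=s\mu+f_5 .
\end{align*}

\subsection{Essential spectrum}
At $\pm\infty$, equation \eqref{eq_scalar} has the characteristic polynomial
\[
\chi^\pm_\lambda(\nu)=\frac{k^2}{2}\nu^4+s\mu\nu^3+(\alpha^\pm+s\beta^\pm-\mu\lambda)\nu^2-(s+\beta^\pm)\lambda\nu+\lambda^2 .
\]
The dispersion curves, which bound the essential spectrum, form the closed sets
\[
\Sigma^\pm=\{\lambda\in\mathbb C:\ \chi^\pm_\lambda(i\xi)=0\text{ for some }\xi\in\R\}.
\]
The next statement is \cite[Lemma 3]{LMZ} without the assumption $\mu^2\ne2k^2$.

\begin{lemma}\label{lem_ess}
All large positive $\lambda$ lie in one connected component $\Omega^\pm$ of $\mathbb C\setminus\Sigma^\pm$. For $\lambda\in\Omega^\pm$, the polynomial $\chi^\pm_\lambda$ has two roots on each side of the imaginary axis. If the end state is subsonic or sonic, that is $\alpha^\pm\le0$, then $\chi_\lambda^\pm(i\xi)=0$ with $\xi\in\R$ implies $\Re\lambda<0$ or $\xi=\lambda=0$.
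\end{lemma}

\begin{proof}
As $\lambda\to+\infty$, the polynomial $\lambda^{-2}\chi^\pm_\lambda(\sqrt\lambda\,\zeta)$ tends to $\frac{k^2}{2}\zeta^4-\mu\zeta^2+1$. The limit is even and positive on the imaginary axis, so it has two roots on each side. By continuity of the roots, the same is true of $\chi^\pm_\lambda$ for large $\lambda$, and then throughout $\Omega^\pm$.

With $\sigma=\lambda-is\xi$ and $d=\xi^2(k^2\xi^2/2-\alpha^\pm)$, the equation $\chi^\pm_\lambda(i\xi)=0$ becomes
\[
\sigma^2+(\mu\xi^2+2iu^\pm\xi)\sigma+d=0 .
\]
If $\xi=0$, then $\lambda=0$. If $\xi\ne0$ and $\alpha^\pm\le0$, then $d>0$ and $\sigma\neq0$. Dividing by $\sigma$ and taking real parts, we find $(1+d/|\sigma|^2)\Re\lambda=-\mu\xi^2<0$.
\end{proof}

\subsection{Point spectrum for a profile}
Let
\[
\eta=\min\Big\{1,\frac{\mu}{\sqrt2\,k}\Big\}\cdot\min\Big\{1,\frac{k^2}{2}\Big\},
\]
and for $C>0$ let
\begin{align*}
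M(C)={}&\frac{\|s+f_2\|_\infty+\|s\mu+f_5\|_\infty}{C^{1/2}}
+\frac{\|f_2'\|_\infty+\|f_1+sf_2+f_4\|_\infty}{C}\\
&+\frac{\|f_1'+sf_2'+f_3\|_\infty}{C^{3/2}} .
\end{align*}
This function decreases to $0$ as $C\to\infty$, and it is defined so that
\begin{equation}\label{eq_M}
\sum_{l=0}^3\|b_l\|_\infty|\lambda|^{l/2-2}\le M(|\lambda|).
\end{equation}

\begin{lemma}\label{lem_point}
Suppose $M(C)<\eta$, $\Re\lambda\ge0$ and $|\lambda|\ge C$. Then $\lambda\in\Omega^+\cap\Omega^-$, and \eqref{eq_scalar} has no nonzero solution in $H^4(\R)$. In particular, $\lambda$ is not an eigenvalue of \eqref{eq_eig}.
\end{lemma}

\begin{proof}
The symbol of $T$ is $p(\xi)=\frac{k^2}{2}\xi^4+\lambda^2+\mu\lambda\xi^2$. Since $\Re\lambda\ge0$,
\begin{align*}
|p(\xi)|^2&=\Big|\frac{k^2}{2}\xi^4+\lambda^2\Big|^2+\mu^2|\lambda|^2\xi^4+2\mu\xi^2\Big(\frac{k^2}{2}\xi^4+|\lambda|^2\Big)\Re\lambda\\
&\ge\Big(\frac{k^2}{2}\xi^4-|\lambda|^2\Big)^2+\mu^2|\lambda|^2\xi^4
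\ \ge\ \min\Big\{1,\frac{\mu^2}{2k^2}\Big\}\Big(\frac{k^2}{2}\xi^4+|\lambda|^2\Big)^2 .
\end{align*}
Consequently
\begin{equation}\label{eq_symbol}
|p(\xi)|\ge\eta(\xi^4+|\lambda|^2)\ge\eta\,|\xi|^l|\lambda|^{2-l/2},\qquad l=0,1,2,3.
\end{equation}
By Plancherel's identity, $\|\varphi^{(l)}\|_2\le\eta^{-1}|\lambda|^{l/2-2}\|T\varphi\|_2$ for $\varphi\in H^4(\R)$. If $\varphi$ solves \eqref{eq_scalar}, then \eqref{eq_M} yields
\[
\|T\varphi\|_2\le\eta^{-1}M(C)\,\|T\varphi\|_2 .
\]
Hence $T\varphi=0$, and the case $l=0$ gives $\varphi=0$.

From \eqref{eq_M} and \eqref{eq_symbol} we also get $|\chi^\pm_\lambda(i\xi)-p(\xi)|<|p(\xi)|$ for all real $\xi$. So the connected set $\{\Re\lambda\ge0,\ |\lambda|\ge C\}$ avoids $\Sigma^\pm$, and therefore lies in $\Omega^\pm$.
\end{proof}

On $\Omega^+\cap\Omega^-$, the Evans function of \eqref{eq_scalar} vanishes exactly when some nonzero solution decays exponentially at both ends, together with its derivatives. Such a solution belongs to $H^4(\R)$, so the Evans function has no zeros in the region of Lemma \ref{lem_point}.

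\begin{remark}
Every radius $C$ admitted by \cite[Lemma 6]{LMZ} is admitted by Lemma \ref{lem_point}. That result takes $k=\sqrt2$ and $\mu=2\cos\theta_1$ with $0<\theta_1<\pi/2$, so that $\eta=\cos\theta_1$. It requires
\[
\sqrt2\,\sqrt{\epsilon_+^2+\epsilon_-^2}<1,\qquad \epsilon_\pm=\frac{4\|R_\pm\|_F}{\cos(\pi/4+\theta_1/2)} ,
\]
where $\|\cdot\|_F$ is the Frobenius norm and $R_\pm$ is the $4\times4$ matrix whose $i$-th row has all entries equal to $M_\pm(C)/g_i$. Here $M_\pm$ is our $M$ with suprema taken over $\pm y\ge0$, and each $g_i$ is a product of three distances between points of the unit circle. Since $g_i\le8$ and $\cos(\pi/4+\theta_1/2)\le\eta$, we have $\epsilon_\pm\ge2M_\pm(C)/\eta$. Therefore
\[
M(C)\le M_+(C)+M_-(C)\le\frac{\eta}{2}(\epsilon_++\epsilon_-)<\frac{\eta}{2}.
\]
Lemma \ref{lem_point} also gives $\Re\lambda<C$ for all eigenvalues. This is an explicit bound of the kind in \cite[Lemma 4]{LMZ}, with a different constant.
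\end{remark}

\end{document}
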